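\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\ngbh}{\operatorname{ngbh}}
\newcommand{\MM}{\operatorname{MM}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Simulation of stabilizer circuits in time subquadratic in the graph degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph-state simulator of Anders and Briegel spends time $\Oh(d^2)$ on a two-qubit gate or a measurement, where $d$ is the largest vertex degree that occurs. This is known to be optimal if the edges are stored explicitly. We introduce an implicit representation of the graph with which the same simulation takes worst-case time $\Oh(d^{1.91})$ per operation and memory $\Oh(Nd)$ for $N$ qubits, both up to polylogarithmic factors. The circuit may be adaptive, and nothing is assumed about its geometry. The algorithm is randomized and fails with an arbitrarily small prescribed probability.
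\end{abstract}

\maketitle

\section{Introduction}

Stabilizer circuits underlie quantum error correction and entanglement purification, and the Gottesman-Knill theorem \cite{Got98} makes them accessible to classical simulation. The size of the systems that can be studied is set by the cost of a single step. On $N$ qubits, the tableau algorithm of Aaronson and Gottesman \cite{AG04} needs time $\Oh(N)$ for a gate and $\Oh(N^2)$ for a measurement. Anders and Briegel \cite{AB06} removed the dependence on $N$. They store the state as a graph with a single-qubit Clifford operator on each vertex. A gate or measurement then costs $\Oh(d^2)$, where $d$ is the largest degree met during the calculation, and the memory is $\Oh(Nd)$.

The exponent 2 has not been improved since. Rijlaarsdam \cite{Rij20} and Hu and Khesin \cite{HK22} found update rules that take linear time in some of the cases. However, Hu and Khesin also exhibited states on which one phase gate forces quadratically many edges to be toggled. They concluded that $\Omega(d^2)$ is unavoidable when gates are applied to the graph one at a time by toggling edges. Simulators based on tableaux or quadratic forms \cite{Gid21,dBH22,NK26} are faster on many operations, but a general measurement still costs them order $N^2$. Fast matrix multiplication has been used for circuits that are given in advance, with bounds in terms of planarity, treewidth or the number of qubits \cite{GGKS24,PS25}. It also speeds up online low-rank updates of matrices \cite{San04,BNS19}, with bounds that are polynomial in the dimension of the matrix.

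In this paper we carry out the simulation of Ref.~\cite{AB06} in time $\Oh(d^{1.91})$ per operation, up to polylogarithmic factors. The bound holds for each single operation, the next operation need not be known, and the memory stays nearly linear in $Nd$. To our knowledge, this is the first bound that is polynomially below $d^2$ and has no polynomial dependence on $N$. The lower bound of Ref.~\cite{HK22} does not apply, because we never carry out the edge toggles one by one.

The key observation is that in a graph of bounded degree most toggles must cancel. Suppose that a vertex takes part in $\ell$ local complementations. Then up to $\ell d$ of its edges are toggled, but at most $2d$ of them end up changed. We show how to find the net change in less time than it takes to list the toggles. Each complementation acts on a block of the adjacency matrix. Where the net change is sparse inside the block, we recover it from a short linear sketch. Where it is dense, the block overlaps the net change of many vertices. A small random sample of vertices then detects it, and one matrix product serves all blocks through a sampled vertex.

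Several of our tools are known. Postponing low-rank updates in order to apply them by fast matrix multiplication goes back at least to Sankowski \cite{San04}. The split of a product into a dense and a sparse part is due to Yuster and Zwick \cite{YZ05}. Sparse products were recovered from sketches in Refs.~\cite{IS09,Pag13,ABFK24}. Our schedule is a version of the logarithmic method \cite{BS80,OvL81}. The bounds of Refs.~\cite{YZ05,IS09,Pag13,ABFK24} grow faster than linearly with the size of the whole matrices, and so do not give a cost that depends on $d$ alone. Bounds below $d^2$ for matrices with $d$ entries per row are known in a distributed model \cite{GHKSS22,GSV26}, but they count communication rounds and assume that the sparsity patterns are known beforehand. The new step here is Theorem~\ref{thm:sum}, which finds the unknown pattern by the two-case argument above.

Section~\ref{sec:states} fixes the notation and states the main result. Section~\ref{sec:gates} reduces gates and measurements to two graph operations. Section~\ref{sec:cancel}, the technical core, shows how to exploit cancellations. Section~\ref{sec:impl} builds the online data structure, and Section~\ref{sec:perf} evaluates its cost, which completes the proof. Section~\ref{sec:concl} concludes.

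\section{Stabilizer and Graph States}\label{sec:states}

\begin{definition}
Let $G=(V,E)$ be a graph on $V=\{1,\dots,N\}$, $N\ge2$, and let $\underline C=(C_1,\dots,C_N)$ be single-qubit Clifford operators, the \emph{vertex operators} (VOPs). With $\Lambda Z$ the controlled phase gate, we write
\[
\ket{G;\underline C}=\Big(\bigotimes_{a\in V}C_a\Big)\prod_{\{a,b\}\in E}\Lambda Z_{ab}\,\ket{+}^{\otimes N}.
\]
\end{definition}

Up to a phase, every stabilizer state has this form \cite{NDM04}. We write $\ngbh a$ for the set of neighbors of $a$.

\begin{definition}
To \emph{toggle} a set $S\subseteq V$ means to exchange edges and non-edges among all pairs of vertices in $S$. The \emph{local complementation} $L_a$ is the toggle of $\ngbh a$.
\end{definition}

Our circuits start from $\ket{0}^{\otimes N}$ and consist of at most $M$ operations. Each is a single-qubit Clifford gate, a gate $\Lambda Z$, or a measurement in the computational basis, and each may depend on all earlier outcomes. Whenever the algorithm of Ref.~\cite{AB06} has to pick a neighbor, we let it pick the smallest admissible one. Once its random bits for the measurement outcomes are fixed, the algorithm passes through a definite sequence of pairs $(G,\underline C)$. We call this sequence a \emph{run}. We let $d\ge1$ bound the degrees of the graphs that it holds between operations.

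Time and memory refer to a random-access machine with words of logarithmic length. The symbol $\Ot$ hides factors polynomial in $\log(NM/\eta)$, where $0<\eta\le1/2$ is the allowed failure probability. Sets and sparse matrices are kept in balanced search trees.

\begin{theorem}\label{thm:main}
There is a randomized simulator such that, for every run, the following holds with probability at least $1-\eta$. It reports the outcomes of the run and represents the run's pair $(G,\underline C)$ after every operation. After an initialization in time $\Ot(N)$, each single-qubit gate takes time $\Oh(1)$, and each two-qubit gate and each measurement takes time
\[
\Ot(d^{1.91}).
\]
The memory is $\Ot(Nd)$. The simulator does not need to know $d$.
\end{theorem}

In particular, the distribution of the reported outcomes is within total variation distance $\eta$ of the quantum one.

We store the VOPs as a list. The graph is described by the sets $S_1,S_2,\dots$ that have been toggled so far. Let $\one_S\in\F^V$ be the indicator vector of $S$. For an interval $I$ of indices, put
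\begin{equation}\label{eq:delta}
\Delta_I=\sum_{t\in I}\one_{S_t}\one_{S_t}^{T},\qquad A_t=\Delta_{(0,t]},
\end{equation}
with all sums over $\F$. Apart from its diagonal, $A_t$ is the adjacency matrix after $t$ toggles.

\begin{definition}
The sequence $S_1,S_2,\dots$ is \emph{$s$-sparse} if, for every interval $I$, each row of the symmetric matrix $\Delta_I$ contains at most $s$ ones.
\end{definition}

Intervals of length one show that then $|S_t|\le s$. Since $\Delta_{(t,t']}=A_t+A_{t'}$, the sequence is $(2d'+2)$-sparse if all degrees are at most $d'$ after every toggle. We may always assume $s\le N$.

Let $\MM(p,n,q)$ be the time for multiplying a $p\times n$ matrix by an $n\times q$ matrix over $\F$. Let $\omega(a,b,c)$ be the rectangular matrix multiplication exponent, which is symmetric in its arguments. Thus $\MM(s^a,s^b,s^c)=\Oh(s^{\omega(a,b,c)+\epsilon})$ for every $\epsilon>0$. We use the following result of Amanov, van den Berg and Zuiddam \cite[Theorem 1.2]{ABZ26}, which builds on Refs.~\cite{OAI26,Uzn26}.

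\begin{theorem}\label{thm:mm}
Over every field, and for $a\ge b\ge c>0$, one has $\omega(a,b,c)=a+b$ if $c(a+b)\le ab$, and otherwise
\[
\omega(a,b,c)\le\frac{(ab+bc+ca)^2}{4abc}.
\]
\end{theorem}

We need only rational exponents. For these, the product is computed by recursive use of one fixed bilinear algorithm of the right shape. Evaluated depth first, this takes memory proportional to the sizes of the three matrices. Theorem~\ref{thm:mm} affects only the value of our exponent: Section~\ref{sec:perf} obtains an exponent below 2 from older bounds as well.

\section{Gates and Measurements}\label{sec:gates}

We take over the update rules of Ref.~\cite{AB06} unchanged and only record how they access the graph.

\subsubsection{Gates}
A single-qubit gate changes one VOP. For $\Lambda Z_{ab}$, the algorithm of Ref.~\cite{AB06} performs at most three VOP reductions, each with at most five local complementations. A complementation $L_c$ changes the VOPs of $c$ and its neighbors. A final table look-up changes the VOPs of $a$ and $b$ and may toggle the pair $\{a,b\}$. All decisions are made from the VOPs and from a bounded number of neighbor lists.

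\subsubsection{Measurements}
Measuring qubit $a$ amounts to measuring $X$, $Y$ or $Z$, up to a sign, on the underlying graph state. Write $G-a$ for $G$ with all edges at $a$ removed. The new graph is \cite{HEB04,HDE06}
\[
Z:\ G-a,\qquad Y:\ L_aG-a,\qquad X:\ L_b(L_aL_bG-a),
\]
where $b$ is a neighbor of $a$. If $a$ is isolated, the graph does not change. The outcome and the new VOPs are determined by one random bit, the old VOPs and the neighbor lists of $a$ and $b$. Only the VOPs of $a$, $b$ and their neighbors change. To form $G-a$, we toggle first $\ngbh a$ and then $\ngbh a\cup\{a\}$.

\begin{lemma}\label{lem:red}
Each two-qubit gate and each measurement requires $\Oh(1)$ toggles, $\Oh(1)$ requests for a row of the current matrix $A_t$, and further time $\Ot(d)$. The degrees are $\Oh(d)$ after every toggle. Hence the sequence of toggled sets is $s$-sparse with $s=\Oh(d)$.
\end{lemma}

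\begin{proof}
An operation uses at most 16 toggles, and a neighbor list is a row of $A_t$ without its diagonal entry. Each toggled set is a pair or lies in a set $\ngbh c\cup\{c\}$ of the current graph. So a toggle raises the maximum degree from $d'$ to at most $2d'+1$. Every operation starts from degree at most $d$, and the claims follow.
\end{proof}

\subsubsection{A special case}
It is instructive to look first at runs in which neighborhoods do not drift. Let $D$ be the largest number of distinct neighbors that one vertex has in the course of the whole run. Here we count the graphs after each local complementation, each toggle of a pair and each step $G\mapsto G-a$. For such runs, a local form of the postponed updates of Ref.~\cite{San04} suffices.

\begin{proposition}\label{prop:D}
Given $D$ and a fixed $\epsilon>0$, the run can be reproduced deterministically in amortized time $\Ot(D^{3/2+\epsilon})$ per operation and memory $\Oh(ND)$.
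\end{proposition}

\begin{proof}
Let $\Gamma(v)$ consist of $v$ and all vertices that are ever adjacent to it. A toggled edge is present before or after its toggle, so every complemented set through $v$ lies in $\Gamma(v)$. We store the adjacency matrix, up to its diagonal, as an explicit matrix plus $\sum\one_S\one_S^T$ over a collection of \emph{pending} sets. Toggles of pairs and steps $G\mapsto G-a$ are written edge by edge into the explicit matrix. The set of a local complementation becomes pending.

Put $K=\lceil\sqrt D\rceil$. If the new set makes some vertex $v$ lie in $K$ pending sets, we move these $K$ sets into the explicit matrix. They include the new set, so afterwards every vertex again lies in fewer than $K$ pending sets. They all lie in $\Gamma(v)$, so the move is one product of shape $(D+1)\times K\times(D+1)$. By Theorem~\ref{thm:mm} it takes time $\Ot(D^{2+\epsilon})$, which is shared among $K$ sets. Reading a row takes time $\Ot(KD)$. Row $v$ of the explicit matrix is supported in $\Gamma(v)$, and the pending sets have total size at most $NK$.
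\end{proof}

The degree $d$ does not control $D$, since a vertex of small degree may meet all other vertices in turn. In general, $K$ sets through one vertex can cover $Kd$ vertices, and the product above gains nothing. This is where cancellations have to be used.

\section{Cancellations}\label{sec:cancel}

This section treats a static problem. We are given a list $R$ of rows, and for each $t$ in an index set $J$ a set $P_t\subseteq R$ of rows and a set $Q_t$ of columns. We want to list the ones of the matrix
\[
\Delta=\sum_{t\in J}\one_{P_t}\one_{Q_t}^T
\]
over $\F$. Its submatrix with rows $P$ and columns $Q$ is denoted by $\Delta[P,Q]$.

\begin{definition}
Let $1\le\ell\le s$. The sum is an \emph{$(s,\ell)$-sum} if
\begin{enumerate}
\item[(a)] $|P_t|,|Q_t|\le s$ for all $t$;
\item[(b)] each row lies in at most $\ell$ of the sets $P_t$, and each column in at most $\ell$ of the sets $Q_t$;
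\item[(c)] each row and each column of $\Delta$ contains at most $s$ ones.
\end{enumerate}
\end{definition}

Direct summation takes time $|J|s^2$. In time $\Ot(|J|s)$ we can prepare, for each row and column, the list of the terms that contain it, and we assume that this has been done. The parameter $\theta$ below is a small failure probability, with $\log(1/\theta)=\Oh(\log(NM/\eta))$.

\subsubsection{Sketches}
We start with a standard form of sparse recovery and include its proof for completeness.

\begin{lemma}\label{lem:sketch}
Given a set $P$ with $|P|\le p$ and an integer $k\ge1$, one can draw in time $\Ot(p)$ a random matrix $\Phi$ over $\F$ with columns indexed by $P$, with $\Ot(k)$ rows and with $\Ot(1)$ ones per column, such that the following holds. Any fixed $y\in\F^P$ with at most $k$ ones can be recovered from $\Phi y$ in time $\Ot(k)$, with probability at least $1-\theta$.
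\end{lemma}

\begin{proof}
Label the elements of $P$ by distinct nonzero strings of $\lceil\log_2(p+1)\rceil$ bits. Draw $\rho=\lceil8\ln(p/\theta)\rceil$ independent uniform maps $h_1,\dots,h_\rho$ from $P$ to a set of $4k$ buckets. For each map and each bucket, $\Phi y$ holds the bitwise sum of the labels of those elements $i$ with $y_i=1$ that fall into the bucket. The map $h_j$ \emph{votes} for $i$ if bucket $h_j(i)$ holds exactly the label of $i$. One scan of the buckets finds all votes. We output the elements with more than $\rho/2$ votes.

Fix $i\in P$. With probability at least $3/4$, no element $i'\ne i$ with $y_{i'}=1$ falls into bucket $h_j(i)$. In that case $h_j$ votes for $i$ if and only if $y_i=1$. By Hoeffding's inequality, $i$ is misclassified with probability at most $e^{-\rho/8}\le\theta/p$. A union bound over $i$ finishes the proof.
\end{proof}

\subsubsection{One block}
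The next lemma computes a block of $\Delta$ at a cost that depends only on the block. Very many terms may meet the block, but only few of them can meet it in many columns.

\begin{lemma}\label{lem:block}
Consider an $(s,\ell)$-sum. Let $|P|\le p$ and $|Q|\le q$, and suppose that each column of $\Delta[P,Q]$ contains at most $k$ ones. For any integer $1\le n\le\min(p,q)$, the ones of $\Delta[P,Q]$ can be listed in time
\[
\Ot\big(\ell^2pq/n+\MM(k,n,q)\big),
\]
with failure probability at most $q\theta$.
\end{lemma}

\begin{proof}
By scanning the lists of the rows in $P$ and the columns in $Q$, we obtain all nonempty sets $P_t\cap P$ and $Q_t\cap Q$. Property (b) gives
\begin{equation}\label{eq:load}
\sum_t|P_t\cap P|\le\ell p,\qquad\sum_t|Q_t\cap Q|\le\ell q.
\end{equation}
The scan thus takes time $\Ot(\ell(p+q))$, which is within the claimed bound because $n\le\min(p,q)$. Draw $\Phi$ as in Lemma~\ref{lem:sketch}. Then
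\begin{equation}\label{eq:sketchsum}
\Phi\,\Delta[P,Q]=\sum_t\big(\Phi\one_{P_t\cap P}\big)\,\one_{Q_t\cap Q}^T .
\end{equation}
The vector $\Phi\one_{P_t\cap P}$ has $\Ot(|P_t\cap P|)$ ones, and all these vectors are found in time $\Ot(\ell p)$.

Call $t$ \emph{wide} if $|Q_t\cap Q|>\ell q/n$. By Eq.~(\ref{eq:load}), fewer than $n$ terms are wide. Their part of Eq.~(\ref{eq:sketchsum}) is a product of an $\Ot(k)\times n$ matrix and an $n\times q$ matrix, which takes time $\Ot(\MM(k,n,q))$. We add the other terms entry by entry. Up to logarithmic factors, this costs
\[
\sum_{t\text{ not wide}}|P_t\cap P|\,|Q_t\cap Q|\le\ell p\cdot\frac{\ell q}{n}.
\]
Finally we decode the columns of Eq.~(\ref{eq:sketchsum}). This takes time $\Ot(kq)$, which is at most $\Ot(\MM(k,n,q))$. Each column fails with probability at most $\theta$.
\end{proof}

Apart from the prepared lists, the procedure uses memory $\Ot(\ell(p+q)+kn+nq+kq)$.

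\subsubsection{The whole sum}
Every one of $\Delta$ lies in some rectangle $P_t\times Q_t$. It is therefore enough to know the entries of $\Delta$ inside these rectangles. We compute the entries of the full sum $\Delta$ there, so an entry that is found several times is simply recorded once.

\begin{theorem}\label{thm:sum}
Consider an $(s,\ell)$-sum, a number $x\ge\max(|R|,s)$, and integers $k,n_1,n_2$ between $1$ and $s$. Put
\begin{equation}\label{eq:taus}
\tau_1=\frac{\ell^2s^2}{n_1}+\MM(k,n_1,s),\qquad
\tau_2=\frac{\ell^3s^2}{n_2}+\MM(s,n_2,s),
\end{equation}
and $r=\lceil(x/k)\ln(1/\theta)\rceil$. The ones of $\Delta$ can be listed in time
\[
\Ot\Big(|J|\,\tau_1+\frac xk\,\tau_2\Big),
\]
with failure probability at most $(2|J|+r)s\theta$.
\end{theorem}

\begin{table}[t]
\begin{tabbing}
00\quad\=\quad\=\quad\=\kill
1\>$Q'_t\leftarrow Q_t$ for all $t\in J$;\quad $\texttt{ones}\leftarrow\emptyset$\\
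2\>\textbf{repeat} $r$ times:\\
3\>\>draw $z\in R$ uniformly at random\\
4\>\>$F_z\leftarrow$ support of row $z$ of $\Delta$, by direct summation\\
5\>\>$U_z\leftarrow$ union of the sets $P_t$ that contain $z$\\
6\>\>add the ones of $\Delta[U_z,F_z]$ to \texttt{ones}\quad\textit{[Lemma \ref{lem:block} with $(p,q,k,n)=(\ell s,s,s,n_2)$]}\\
7\>\>$Q'_t\leftarrow Q'_t\setminus F_z$ for all $t$ with $z\in P_t$\\
8\>\textbf{for} $t\in J$:\\
9\>\>add the ones of $\Delta[P_t,Q'_t]$ to \texttt{ones}\quad\textit{[Lemma \ref{lem:block} with $(p,q,k,n)=(s,s,k,n_1)$]}\\
10\>\textbf{return} \texttt{ones}
\end{tabbing}
LISTING 1: Evaluation of an $(s,\ell)$-sum. Each call of Lemma~\ref{lem:block} draws a new sketch.
\end{table}

\begin{proof}
We may assume that $R$ is not empty. The algorithm is given in Listing~1.

We first check that Lemma~\ref{lem:block} applies. In line 6, properties (a) and (b) give $|U_z|\le\ell s$. Property (c) gives $|F_z|\le s$ and bounds the number of ones per column by $s$.

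For line 9, call a pair $(t,w)$ with $w\in Q_t$ \emph{dense} if column $w$ of $\Delta$ has more than $k$ ones in the rows $P_t$. The probability that line 3 never draws one of the rows holding these ones is at most $(1-k/|R|)^r\le\theta$. If it does draw such a row $z$, then $z\in P_t$ and $w\in F_z$, so line 7 removes $w$ from $Q'_t$. There are at most $|J|s$ pairs $(t,w)$. Hence, except with probability $|J|s\theta$, no dense pair survives, and each column of each block in line 9 has at most $k$ ones.

Given this event, all $r+|J|$ blocks are computed correctly, except with probability $(r+|J|)s\theta$. In that case the algorithm reports only true ones of $\Delta$. To see that it misses none, let $\Delta_{vw}=1$ and choose $t$ with $v\in P_t$ and $w\in Q_t$. Consider the final set $Q'_t$.

\smallskip\textbf{Case 1.} \textit{$w\in Q'_t$.} The entry lies in the block $P_t\times Q'_t$ and is found in line 9.

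\smallskip\textbf{Case 2.} \textit{$w\notin Q'_t$.} Then $w\in F_z$ for a sampled row $z\in P_t$. Since $z\in P_t$, we have $v\in P_t\subseteq U_z$. The entry lies in the block $U_z\times F_z$ and is found in line 6.

\smallskip
As for the time, a row $z$ lies in at most $\ell$ terms, so lines 4, 5 and 7 take $\Ot(\ell s)$ per sample. By Lemma~\ref{lem:block}, line 6 takes $\Ot(\tau_2)$ and line 9 takes $\Ot(\tau_1)$. Since $x\ge s\ge k$, there are $r=\Ot(x/k)$ samples.
\end{proof}

The source of the gain is now visible. Suppose that each row lies in about $\ell$ terms, so that $x\approx|J|s/\ell$, and that the products cost about as much as their output. Line 9 then costs about $ks$ per term. Line 6 costs about $s^2$, but is executed only $s/(k\ell)$ times per term. Both contributions are below $s^2$ when $s/\ell\ll k\ll s$.

\section{Implementation of the Graph Operations}\label{sec:impl}

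We now turn Theorem~\ref{thm:sum} into a data structure that accepts toggles and returns rows of $A_t$. Let the sequence $S_1,S_2,\dots$ be $s$-sparse, with $s\le N$ known for the moment. Fix integers $\ell,k,n_1,n_2$ between $1$ and $s$, and put
\begin{equation}\label{eq:tau}
\tau=\tau_1+\frac{s}{k\ell}\,\tau_2+\frac{s^2}{\ell}+\ell s .
\end{equation}

Some vertices may be toggled far more often than others, so no single batch length suits all of them. We therefore use batches of all lengths $2^j$. A vertex is made explicit at the length at which it has collected more than $\ell$ toggles.

\subsubsection{Records}
Let $L=\lceil\log_2N\rceil$. The \emph{intervals of level $j$}, for $0\le j\le L$, are the intervals $(i2^j,(i+1)2^j]$ with $i\ge0$. The \emph{load} of a vertex $v$ in $I$ is the number of $t\in I$ with $v\in S_t$.

\begin{definition}
If $I$ has level less than $L$, let $H_I$ be the set of vertices whose load in $I$ exceeds $\ell$. If $I$ has level $L$, let $H_I=V$. Let $X_I$ agree with $\Delta_I$ on all entries with at least one index in $H_I$, and let it vanish elsewhere. The \emph{record} of $I$ consists of $H_I$, the rows of $X_I$, and, for each vertex $v$ of nonzero load, the list of those $t\in I$ with $v\in S_t$.
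\end{definition}

The loads add up to at most $|I|s$. Hence
\begin{equation}\label{eq:H}
|H_I|\le|I|s/\ell .
\end{equation}
At level $L$ this holds because $N\le|I|$ and $\ell\le s$. It follows that $X_I$ has at most $2|I|s^2/\ell$ ones. It also has at most $Ns$ ones.

From the record, row $v$ of $\Delta_I$ can be read in time $\Ot(\ell s)$. If $v\in H_I$, it is row $v$ of $X_I$. Otherwise we add the at most $\ell$ vectors $\one_{S_t}$ on the list of $v$, erase the entries in $H_I$, and add row $v$ of $X_I$.

At level 0, the set $H_I$ is empty and the record is built in time $\Ot(s)$. Higher levels are obtained by merging.

\begin{lemma}\label{lem:merge}
The record of an interval $I$ can be computed from the records of its two halves in time $\Ot(|I|\tau)$, with failure probability $\Oh(|I|s^2\theta\ln(1/\theta))$.
\end{lemma}

\begin{proof}
The lists and the set $H_I$ are found deterministically in time $\Ot(|I|s)$. Let $J$ be either half of $I$. Then $H_J\subseteq H_I$. Put $R=H_I\setminus H_J$ and
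\[
Y_J=\Delta_J[R,\,V\setminus H_J]=\sum_{t\in J}\one_{S_t\cap R}\,\one_{S_t\setminus H_J}^T .
\]
This is an $(s,\ell)$-sum. Properties (a) and (c) follow from $s$-sparsity, and (b) holds because all its rows and columns lie outside $H_J$.

If $R$ is empty, there is nothing to compute. Otherwise $H_I$ is nonempty, which implies $|I|\ge\ell$ (at level $L$, use $|I|\ge N\ge\ell$). Together with Eq.~(\ref{eq:H}), this shows that $x=|I|s/\ell$ satisfies $x\ge\max(|R|,s)$. Theorem~\ref{thm:sum} then yields $Y_J$ in time $\Ot(|I|(\tau_1+s\tau_2/(k\ell)))$, with the stated failure probability.

Now consider an entry with at least one index in $H_I$. If one of its indices is in $H_J$, its value in $\Delta_J$ is stored in $X_J$. If not, both indices lie outside $H_J$ and one of them lies in $R$, so its value is stored in $Y_J$ or $Y_J^T$. Thus the union of the supports of $X_J$, $Y_J$ and $Y_J^T$ is the support of $\Delta_J$ on these entries. Adding the results for the two halves gives $X_I$. All these matrices have $\Oh(|I|s^2/\ell)$ ones, so the last step takes time $\Ot(|I|s^2/\ell)$.
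\end{proof}

\subsubsection{Schedule}
To obtain a bound for every single toggle, we spread each merge over later toggles \cite{OvL81}.

The record of the level-0 interval ending at $b$ is built during toggle $b$. For $1\le j\le L$, the record of the level-$j$ interval ending at $b$ is built in equal portions during the toggles
\[
b+2^{j-1},\ \dots,\ b+2^j-1 .
\]
By induction, the records of both halves are ready when this work begins. At most one merge per level is active at any time. By Lemma~\ref{lem:merge}, each contributes time $\Ot(\tau)$ to a toggle.

For each positive multiple $b$ of $2^L$, we also compute the explicit matrix
\[
A_b=A_{b-2^L}+X_{(b-2^L,b]}
\]
during the toggles $b+2^L,\dots,b+2^{L+1}-1$, starting from $A_0=0$. Both summands are ready in time. The addition takes time $\Ot(Ns)$ in total, hence $\Ot(s)$ per toggle.

Suppose that a row is requested after toggle $t$. For $0\le j\le L$, let $e_j$ be the largest multiple $b$ of $2^j$ such that $b=0$ or $b+2^j-1\le t$. Let $e_{L+1}$ be the largest multiple $b$ of $2^L$ such that $b=0$ or $b+2^{L+1}-1\le t$. The matrix $A_{e_{L+1}}$ is ready, and so is every record of level $j$ that ends at or before $e_j$. By the choice of these numbers,
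\[
t=e_0\ge e_1\ge\dots\ge e_{L+1},\qquad t-e_{j+1}<4\cdot2^j\quad(0\le j\le L).
\]
Both $e_j$ and $e_{j+1}$ are multiples of $2^j$, so $(e_{j+1},e_j]$ consists of at most three intervals of level $j$. Therefore
\begin{equation}\label{eq:query}
A_t=A_{e_{L+1}}+\sum_{j=0}^{L}\Delta_{(e_{j+1},e_j]}
\end{equation}
expresses the requested row through one explicit matrix and at most $3(L+1)$ finished records. It is read in time $\Ot(\ell s)$.

Neither Eq.~(\ref{eq:query}) nor an active computation uses a level-$j$ record outside $(t-4\cdot2^j,t]$. We thus keep a bounded number of records per level, two matrices $A_b$, and the last $4\cdot2^L$ sets $S_t$. Their storage is reused cyclically.

\subsubsection{Unknown degree}
We find a valid $s$ online with the parity test of Ref.~\cite{KOR00}. For each power of two $\sigma\le8N$, draw $\Oh(\log(NM/\eta))$ independent sets $W\subseteq V$, each of which contains every vertex independently with probability $1/(2\sigma)$. We maintain all vectors $A_t\one_W$. Toggle $t$ adds $(\one_{S_t}^T\one_W)\one_{S_t}$ to such a vector, so this takes time $\Ot(|S_t|)$ per toggle. The initialization and the memory are $\Ot(N)$.

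If row $v$ of $A_t$ has $w$ ones, then entry $v$ of $A_t\one_W$ equals 1 with probability $\frac12[1-(1-1/\sigma)^w]$. This is at most $1/8$ for $w\le\sigma/4$, and greater than $0.3$ for $w\ge\sigma$. After each toggle we inspect the rows in $S_t$, which are the only ones that have changed. We \emph{reject} $\sigma$ permanently if, for one of these rows, more than a fifth of the sets $W$ of scale $\sigma$ give the value 1.

By Hoeffding's inequality and a union bound, the following holds throughout the run with probability at least $1-\eta/2$: a row with $w\ge\sigma$ always causes a rejection, and a row with $w\le\sigma/4$ never does. Let $w^*$ be the largest number of ones in a row so far. The smallest $\sigma$ not yet rejected then satisfies
\[
w^*<\sigma\le\max(1,8w^*).
\]
We use $s=\min(N,2\sigma)$. The sequence so far is $s$-sparse, and $s=\Oh(d)$ by Lemma~\ref{lem:red}.

Each toggle is passed to this test first. If it increases $s$, we freeze the current data structure, which can still return the rows of the sum of its own toggles. We then start an empty structure with the new value of $s$ and give it the present toggle and the following ones. This is legitimate because a consecutive part of an $s$-sparse sequence is $s$-sparse. At most $\Oh(\log N)$ structures arise, and a row of $A_t$ is the sum of their answers.

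\section{Performance}\label{sec:perf}

It remains to choose the parameters and to collect the bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take
\[
\ell=\lceil s^{0.2}\rceil,\qquad k=\lceil s^{0.905}\rceil,\qquad n_1=\lceil s^{0.5}\rceil,\qquad n_2=\lceil s^{0.59}\rceil .
\]
Theorem~\ref{thm:mm} gives
\[
\omega(1,0.905,0.5)\le\frac{1.8575^2}{1.81}<1.907,\qquad
\omega(1,1,0.59)\le\frac{2.18^2}{2.36}<2.014 .
\]
Inserting these values into Eq.~(\ref{eq:taus}), we find
\[
\tau_1=\Oh(s^{1.9}+s^{1.907}),\qquad\tau_2=\Oh(s^{2.01}+s^{2.014}).
\]
In Eq.~(\ref{eq:tau}), $\tau_2$ carries the factor $s/(k\ell)\le s^{-0.105}$. The last two terms there are $\Oh(s^{1.8})$ and $\Oh(s^{1.2})$. Hence
\[
\tau=\Oh(s^{1.909}).
\]
By Section~\ref{sec:impl}, a toggle takes time $\Ot(\tau)$ and a row request takes time $\Ot(\ell s)$. As $s=\Oh(d)$, Lemma~\ref{lem:red} gives time $\Ot(d^{1.91})$ for every two-qubit gate and every measurement. A single-qubit gate changes only one VOP.

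For the memory, note that $|I|<2N$ for all our intervals. Each record and each matrix $A_b$ therefore takes $\Ot(Ns)$ words. An active merge holds its sets $P_t,Q_t,Q'_t$ and the ones found so far, which take $\Ot(Ns)$ words. It also holds one block of Lemma~\ref{lem:block} at a time, which takes $\Ot(\ell^2s+s^2)=\Ot(Ns)$ words. There are $\Oh(\log N)$ levels and $\Oh(\log N)$ structures, so the total is $\Ot(Nd)$.

Finally we bound the failure probability. A run determines a fixed sequence of $\Oh(M)$ toggles and row requests. The random bits of the data structure are independent of the bits that select the run. As long as all answers have been correct, our simulator issues exactly this fixed sequence, even if the circuit is adaptive. So it suffices to bound the probability of an error on that sequence. The degree test contributes at most $\eta/2$. By Lemma~\ref{lem:merge}, all merges together contribute $\Oh(MLN^2\theta\ln(1/\theta))$. This is at most $\eta/2$ if $\theta=(\eta/(NM))^c$ with a sufficiently large constant $c$.
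\end{proof}

The subquadratic exponent does not hinge on the recent Theorem~\ref{thm:mm}. Suppose only that $\omega(1,1,\alpha)=2$ for some rational $0<\alpha\le1$. Choose, rounded up,
\[
\ell=s^{\alpha/3},\qquad k=s^{1-\alpha/6},\qquad n_1=s^{5\alpha/6},\qquad n_2=s^{\alpha}.
\]
Then $n_1=\Oh(k^\alpha)$, so cutting the product into $\lceil s/k\rceil$ pieces gives $\MM(k,n_1,s)=\Oh(sk^{1+\epsilon})$. It follows that $\tau_1=\Oh(s^{2-\alpha/6+\epsilon})$ and $\tau_2=\Oh(s^{2+\epsilon})$, while $s/(k\ell)\le s^{-\alpha/6}$. The time per operation is thus $\Ot(d^{2-\alpha/6+\epsilon})$. The value $\alpha=0.32$, which is admissible by Ref.~\cite{VXXZ24}, already gives the exponent $1.947$.

Because of the logarithmic factors, Theorem~\ref{thm:main} improves on $\Oh(d^2)$ only when $d$ exceeds a sufficiently high power of $\log(NM/\eta)$. For smaller degrees the original algorithm should be used. Large degrees cannot be avoided, however, in one of the main applications. Let $\ket{G;\underline C}$ lie in a stabilizer code of distance $\delta$ with at least one logical qubit. The stabilizer of this state is generated by the $N$ operators $X_a\prod_{b\in\ngbh a}Z_b$, conjugated by the VOPs. Their weights are $\deg a+1$, and they commute with the checks of the code. They generate a group larger than that of the checks, so one of them is a nontrivial logical operator. Hence $d\ge\delta-1$ for every graph that represents the state. For a surface code, $d$ is thus at least of order $\sqrt N$.

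Our bounds are asymptotic. The matrix multiplication algorithms behind them have very large constants. We have not implemented the method and claim no gain at presently simulated sizes.

\section{Conclusion}\label{sec:concl}

The quadratic cost of graph-state simulation comes from writing down the edges after every step. We have shown that the same graphs can be maintained implicitly in worst-case time $\Ot(d^{1.91})$ per gate or measurement, with memory $\Ot(Nd)$, for arbitrary adaptive stabilizer circuits. The degree bound itself supplies the structure that makes this possible, since it forces most edge toggles to cancel.

We have no reason to think that the exponent is optimal. Proposition~\ref{prop:D} approaches $3/2$ when each vertex meets only $\Oh(d)$ others during the whole run. It remains open whether this value can be reached under the degree bound alone, and whether randomness is needed.

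\end{document}
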